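\documentclass[fleqn,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{result}{Result}
\newcommand{\tv}[1]{{\bf #1}_{\scriptscriptstyle T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\gamma}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Spin-dependent Multi-hadron Fragmentation Functions\\
without Kinematic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I classify the fragmentation functions of a quark or gluon into any number of
hadrons of any spins, and determine how many are needed to avoid kinematic
singularities. With two or more transverse momenta the usual number is too
small, except in one case. A quark fragmenting into two spin-1/2 hadrons, for
example, requires 72 functions rather than 64. For two hadrons I give a smooth
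parametrisation with uniquely determined functions, and a basis of the usual size
with bounded functions. With three or more transverse momenta, any basis of the
usual size that keeps the spin sectors separate has non-integrable singularities.
A number of structures linear in the number of hadrons then suffices to keep
each sector bounded.
\end{abstract}

\section{Motivation and Aim}

Fragmentation functions (FFs) for several hadrons in one jet serve as
polarimeters for quarks and gluons. When the hadron spins are resolved, they also
describe the spin correlations created in hadronisation. To model or fit them one
first needs a complete list. Jakob~\cite{Jakob} summarises the method: write down
the most general correlator allowed by hermiticity and parity, and project on the
parton spin states. His overview lists the leading twist quark FFs for one hadron
of spin $0$, $1/2$ or $1$, and for two unpolarised hadrons. Spin $3/2$ has since
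been added~\cite{Zhao22}, and the number of FFs for one hadron of any spin is
known (see e.g.~\cite{vonKuk}). Most recently, Zhao et al.~\cite{Zhao26} found 64
transverse momentum dependent FFs for a pair of spin-1/2 hadrons.

These lists count structures that are linearly independent at generic momenta.
Ref.~\cite{Zhao26}, for instance, establishes completeness in kinematic regions
where the matrix of its structures has full rank. Such a count does not tell us
whether the FFs stay finite elsewhere. They may have poles that the correlator
itself does not have, and then neither a smooth fit ansatz nor their azimuthal
moments make sense.

The aim of this paper is a classification valid on the whole transverse phase
space. It covers any number of hadrons with any spins, the quark-quark correlator
at twist two, three and four, and the gluon correlator at leading twist.

\medskip
{\em Earlier work:} The organisation by helicity flip, with two structures per
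flip for two transverse momenta, was used by Lorc\'e and Pasquini~\cite{LP} for
generalised distributions. That the absence of kinematic singularities can
require extra structures is known from Compton scattering~\cite{BT,Tarrach}.
Polynomial covariants of $O(2)$ are classical; see~\cite{Desmorat} for a recent
account. Removing redundancy through coefficients that depend on fewer variables
is the idea behind Stanley decompositions~\cite{SW}. The bilinear maps of
Sec.~\ref{sec:three} were studied by Hopf~\cite{Hopf}. To my knowledge the minimal
numbers of FFs in Result~\ref{res:count}(b,c), and Results~\ref{res:two}
and~\ref{res:three}, are new.

\section{Classification Scheme}
\label{sec:scheme}

In brief:
\begin{itemize}
\item the correlator splits into sectors, each of them a scalar, a pseudoscalar,
or a helicity flip by $m$ units;
\item the hadron spins only determine how often each sector occurs;
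\item the number $N$ of transverse momenta determines how many functions each
sector needs.
\end{itemize}

Consider $n$ hadrons with momenta $P=(P_1,\dots,P_n)$, spins $s_a$ and light-front
helicities $\lambda=(\lambda_1,\dots,\lambda_n)$. A hadron whose spin is summed
over counts as $s_a=0$. With gauge links suppressed, the projected correlator is
\begin{equation}
\Delta^{[\Gamma]}_{\lambda\lambda'}\propto
\int\! dk^+\sum_X\int\!\frac{d^4\xi}{(2\pi)^4}\,e^{ik\cdot\xi}\,
{\rm Tr}\Big[\langle0|\psi(\xi)|P,\lambda;X\rangle
\langle P,\lambda';X|\overline\psi(0)|0\rangle\,\Gamma\Big].
\end{equation}
For gluons the fields are replaced by $F^{-i}$ and $F^{-j}$. The normalisation
plays no role, and the light-cone momentum fractions are held fixed.

The correlator depends on $N$ transverse vectors, namely $\tv{k}$ and $n-1$
relative momenta. Thus $N=n$ for $\tv{k}$-unintegrated FFs and $N=n-1$ for
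integrated ones. I write the vectors as complex numbers $p_a=p_a^x+ip_a^y$ and put
\begin{equation}
\bar p_a\,p_b=g_{ab}+i\,w_{ab}.
\end{equation}
Here $g_{ab}$ is the scalar product and $w_{ab}$ the cross product. A
configuration $p=(p_1,\dots,p_N)$ is called {\em collinear} if all $w_{ab}$ vanish.

By hermiticity each $\Delta^{[\Gamma]}$ is a hermitian $d\times d$ matrix, where
$d=\prod_a(2s_a+1)$. Rotations about the jet axis, together with parity, make it
covariant under the group $O(2)$ of the transverse plane. The usual staple-shaped
gauge links respect this group. Time reversal is not imposed, because of the
out-states. The real vector space in which the correlator takes its values
therefore splits into irreducible {\em sectors}. These are scalars, pseudoscalars,
and two-dimensional sectors of {\em flip} $m\ge1$. The component in a sector of
flip $m$ can be written as a complex function with
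\begin{equation}
\label{eq:cov}
F(e^{i\phi}p)=e^{im\phi}F(p),\qquad F(\bar p)=\overline{F(p)} .
\end{equation}

The leading twist projections $\g^-$, $\g^-\g_5$ and $i\sigma^{i-}\g_5$ form a
scalar, a pseudoscalar and a flip $\delta=1$. For gluons the same holds with
$\delta=2$. Define integers $\mu_m$ by
\begin{equation}
\label{eq:mu}
(\tau^{\delta}+2+\tau^{-\delta})\prod_{a=1}^n
\Big(\sum_{\lambda=-s_a}^{s_a}\tau^{\lambda}\Big)^{2}=\sum_m\mu_m\tau^m .
\end{equation}
For $\tau=e^{i\phi}$ the left side is the trace of a rotation on the full space.
The trace of a reflection vanishes, since its parton factor is $1-1+0$. Hence
there are $\mu_0/2$ scalars, $\mu_0/2$ pseudoscalars and $\mu_m$ sectors of flip
$m$. The largest flip is $\delta+2\sum_a s_a$.

At twist three the projections are the scalars $1$ and $i\sigma^{12}\g_5$, the
pseudoscalars $i\g_5$ and $i\sigma^{+-}\g_5$, and the flips $\g^i$ and $\g^i\g_5$.
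This is two copies of the leading twist pattern. Twist four is one further copy.
All quark counts below therefore double at twist three and are repeated at twist
four.

A {\em structure} is a smooth covariant function of $p$, for example a polynomial.
A {\em parametrisation} is a finite set of structures $T_j$ such that every smooth
covariant correlator can be written as $\sum_j f_jT_j$ with real $O(2)$-invariant
coefficients $f_j$. These coefficients are the FFs. A singularity of the $f_j$ for
a smooth correlator is a {\em kinematic singularity}. Unit vectors such as
$p_1/|p_1|$ are not admitted, since they only move the singularity into the
structures.

\begin{result}
\label{res:count}
At leading twist the following statements hold.
\begin{itemize}
\item[(a)] The number $\nu_0$ of structures independent at generic momenta is
$\mu_0/2$ for $N=0$, $2d^2$ for $N=1$, and $4d^2$ for $N\ge2$.
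\item[(b)] A parametrisation with smooth FFs is given by the structures
\begin{equation}
\label{eq:gen}
1\ \ \text{(scalar)},\qquad w_{ab},\ a<b\ \ \text{(pseudoscalar)},\qquad
p_{a_1}\cdots p_{a_m}\ \ \text{(flip $m$)}.
\end{equation}
Their total number is
\begin{equation}
\label{eq:nu}
\nu_\infty=\frac{\mu_0}{2}\left[1+\binom N2\right]
+\sum_{m\ge1}\mu_m\binom{N+m-1}{m}.
\end{equation}
No parametrisation with fewer structures has continuous FFs, even if its
structures mix different sectors.
\item[(c)] One has $\nu_\infty=\nu_0$ if and only if $N\le1$, or $N=2$ with a
quark fragmenting into unpolarised hadrons.
\end{itemize}
\end{result}

\begin{proof}
A polynomial obeying (\ref{eq:cov}) is a real combination of monomials with $m$
more factors $p$ than $\bar p$. Pair each $\bar p$ with a $p$ and use
\begin{equation}
i\,w_{ab}\,p_c=g_{ac}\,p_b-g_{bc}\,p_a,\qquad
w_{ab}\,w_{ce}=g_{ac}\,g_{be}-g_{ae}\,g_{bc}.
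\end{equation}
For $m\ge1$ the first identity removes every $w$. For $m=0$ the second leaves at
most one $w$ per term, and the real and imaginary parts are the scalar and the
pseudoscalar case. So the structures (\ref{eq:gen}) generate all polynomial
covariants, with coefficients polynomial in the $g_{ab}$.

For a compact group, generators of the polynomial covariants also generate the
smooth covariants over the smooth invariants~\cite{Poenaru}. Every smooth
invariant is a smooth function of the generating invariant
polynomials~\cite{Schwarz}. This proves the first part of (b), with FFs that are
smooth functions of the $g_{ab}$.

The Taylor series of a covariant at $p=0$ starts no earlier than degree $0$, $2$ or
$m$ in the three types of sector. The term of that degree is a constant
combination of the structures (\ref{eq:gen}), which are linearly independent over
the constants. Collect these constants, over all sectors, in a vector
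$L(F)\in\RR^{\nu_\infty}$. The map $L$ is onto. Suppose $F=\sum_j f_jT_j$ with
$f_j$ continuous at $0$. Rescaling $p\to\varepsilon p$ and letting
$\varepsilon\to0$ in each sector gives $L(F)=\sum_j f_j(0)L(T_j)$. Hence the
$L(T_j)$ span $\RR^{\nu_\infty}$, and there are at least $\nu_\infty$ of them.

If $w_{ab}\ne0$, then $p_a^m$ and $p_a^{m-1}p_b$ span $\CC$ over $\RR$. So for
$N\ge2$ the structures span the whole space at generic momenta. Its dimension is
$\sum_m\mu_m=4d^2$. For $N=1$ there is one structure per scalar, none per
pseudoscalar and one per flip, which is half of $4d^2$. For $N=0$ only the scalars
remain. This proves (a), and $\nu_\infty=\nu_0$ for $N\le1$.

For $N\ge3$ the pseudoscalars already make $\nu_\infty>\nu_0$. For $N=2$ one has
$\nu_\infty-\nu_0=\sum_{m\ge2}(m-1)\mu_m$. This vanishes exactly when the largest
flip is $1$, which proves (c).
\end{proof}

Positivity does not lower any of these numbers. Adding $(1+\|F\|^2)$ times the unit
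matrix to a smooth covariant helicity matrix $F$ makes it positive. Every smooth
correlator is thus a difference of two positive ones.

Table~\ref{tab:count} gives examples.

\begin{table}[ht]
\caption{\label{tab:count}Numbers of $\tv{k}$-unintegrated leading twist FFs. The
last three columns give the generic count, the minimum for bounded FFs, and the
minimum for smooth FFs. For $N\ge3$ the bounded minimum is taken sector by sector.}
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llclccc}
\hline\hline
parton & hadron spins & $N$ & $\mu_0,\mu_1,\dots$ & $\nu_0$ & bounded & $\nu_\infty$\\
\hline
quark & $\half$        & 1 & $6,4,1$       & 8  & 8  & 8\\
quark & $0,0$          & 2 & $2,1$         & 4  & 4  & 4\\
gluon & $0,0$          & 2 & $2,0,1$       & 4  & 4  & 5\\
quark & $\half,0$      & 2 & $6,4,1$       & 16 & 16 & 17\\
quark & $1,0$          & 2 & $10,8,4,1$    & 36 & 36 & 42\\
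quark & $\half,\half$  & 2 & $20,15,6,1$   & 64 & 64 & 72\\
gluon & $\half,\half$  & 2 & $14,12,8,4,1$ & 64 & 64 & 83\\
quark & $0,0,0$        & 3 & $2,1$         & 4  & 7  & 7\\
gluon & $0,0,0$        & 3 & $2,0,1$       & 4  & 9  & 10\\
quark & $\half,0,0$    & 3 & $6,4,1$       & 16 & 29 & 30\\
quark & $0,0,0,0$      & 4 & $2,1$         & 4  & 8  & 11\\
gluon & $0,0,0,0$      & 4 & $2,0,1$       & 4  & 10 & 17\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\section{One Hadron of Any Spin\ \protect\cite{MT,BM,Zhao22,vonKuk}}

This case contains nothing new and serves as a check. For a quark and one hadron
of spin $s$, Eq.~(\ref{eq:mu}) gives $\mu_0=8s+2$. There are thus $4s+1$ integrated
and $2(2s+1)^2$ unintegrated FFs. For $s=0,\half,1,\frac32$ the latter numbers are
the known $2,8,18,32$. The only structures are $1$ and $p_1^m$, and no kinematic
singularity arises.

The $\tv{k}$-integrated FFs of two hadrons also have $N=1$. Their number $2d^2$ is
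$2$ for unpolarised hadrons and $32$ for two spin-1/2 hadrons, in agreement
with~\cite{Zhao26}.

\section{Two Hadrons of Any Spin\ \protect\cite{Bianconi,Zhao26}}
\label{sec:two}

Let $p_1$ and $p_2$ represent $\tv{k}$ and the relative momentum $\tv{R}$. The
invariants are $g_{11}=\tv{k}^2$, $g_{22}=\tv{R}^2$ and $g_{12}=\tv{k}\cdot\tv{R}$.
Everything in this section applies equally to the $\tv{k}$-integrated FFs of three
hadrons.

For a quark and two unpolarised hadrons the structures are $1$, $w_{12}$, $p_1$ and
$p_2$. They carry the four functions of~\cite{Bianconi,Jakob}. By
Result~\ref{res:count}(c) this familiar case is the exception. In all others there
are flips $m\ge2$. Each of these needs $m+1$ structures, which are tied together by
\begin{equation}
\label{eq:rel}
2g_{12}\,p_1p_2=g_{22}\,p_1^2+g_{11}\,p_2^2 .
\end{equation}
The FFs in Result~\ref{res:count}(b) are then not unique. There are two ways to
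restore uniqueness.

\begin{result}
\label{res:two}
Let $N=2$ and let $F$ be a smooth covariant of flip $m\ge1$.
\begin{itemize}
\item[(a)] There are smooth real functions $A$, $B$, $C_j$, unique in the physical
region, such that
\begin{equation}
\label{eq:normal}
F=A(g_{11},g_{22},g_{12})\,p_1^m+B(g_{11},g_{22},g_{12})\,p_2^m
+\sum_{j=1}^{m-1}C_j(g_{11},g_{22})\,p_1^{m-j}p_2^{\,j}.
\end{equation}
The $C_j$ do not depend on $g_{12}$. They are fixed by $m-1$ relative azimuths:
\begin{equation}
\label{eq:C}
C_j\,|p_1|^{m-j}|p_2|^j=\frac2m\sum_{l=1}^{m-1}\sin\frac{\pi jl}{m}\;
\im F\big(|p_1|,\,|p_2|e^{i\pi l/m}\big).
\end{equation}
\item[(b)] Define two structures by
\begin{equation}
\label{eq:UV}
U=\frac{(p_1+ip_2)^m+(p_1-ip_2)^m}{2},\qquad
V=\frac{(p_1+ip_2)^m-(p_1-ip_2)^m}{2i}.
\end{equation}
Then $F=f_UU+f_VV$ with unique real invariant functions $f_U$ and $f_V$. They are
bounded on bounded sets, and smooth except at the single point $p_1=p_2=0$.
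\end{itemize}
\end{result}

\begin{proof}
(a) The case $m=1$ needs no reduction, so let $m\ge2$. Put
$e_j=p_1^{m-j}p_2^{\,j}$. By Result~\ref{res:count}, $F=\sum_{j=0}^mf_je_j$ with
$f_j$ smooth in $g_{11},g_{22},g_{12}$. Write $\equiv$ for equality up to smooth
invariant multiples of $e_0$ and $e_m$, and let $e$ be the column
$(e_1,\dots,e_{m-1})$. Equation~(\ref{eq:rel}) gives
$2g_{12}e_j=g_{22}e_{j-1}+g_{11}e_{j+1}$ for $1\le j\le m-1$. Therefore
\begin{equation}
g_{12}\,e\equiv Je,\qquad J_{j,j-1}=\half g_{22},\qquad J_{j,j+1}=\half g_{11},
\end{equation}
with all other entries of $J$ zero. Iterating gives $g_{12}^{\,l}e\equiv J^le$. Let
$\chi$ be the characteristic polynomial of $J$. By the Cayley--Hamilton theorem,
$\chi(g_{12})\,e\equiv0$.

The polynomial $\chi$ is monic of degree $m-1$, and its coefficients are
polynomials in $g_{11}$ and $g_{22}$. The division theorem of Malgrange and
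Mather~\cite{Mather} states that a smooth function can be divided by a monic
polynomial with smooth coefficients, with smooth quotient and remainder. Thus
\begin{equation}
f_j=q_j\,\chi(g_{12})+\sum_{l=0}^{m-2}r_{jl}(g_{11},g_{22})\,g_{12}^{\,l}
\end{equation}
with smooth $q_j$ and $r_{jl}$. It follows that
$F\equiv\sum_{j=1}^{m-1}\sum_l r_{jl}\,(J^le)_j$. No $g_{12}$ remains in the
coefficients, so this is (\ref{eq:normal}).

Now take $p_1>0$ and $\arg p_2=\pi l/m$. Then $e_0$ and $e_m$ are real, so
\begin{equation}
\im F=\sum_{j=1}^{m-1}C_j\,|p_1|^{m-j}|p_2|^j\sin\frac{\pi jl}{m}.
\end{equation}
The orthogonality relation
$\sum_{l=1}^{m-1}\sin(\pi jl/m)\sin(\pi j'l/m)=\frac m2\delta_{jj'}$ gives
(\ref{eq:C}). Hence the $C_j$ are unique. Since $e_0$ and $e_m$ are independent on
a dense set, $A$ and $B$ are unique as well.

(b) $U$ and $V$ are polynomials in $p_1,p_2$ with real coefficients, so they obey
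(\ref{eq:cov}). Put $G=g_{11}+g_{22}$ and $w=w_{12}$. From
$|p_1\pm ip_2|^2=G\mp2w$ one finds
\begin{align}
\im(\bar UV)&=\tfrac14\big[(G+2w)^m-(G-2w)^m\big]=w\,W,\\
W&=\sum_{j=0}^{m-1}(G+2w)^j(G-2w)^{m-1-j}.
\end{align}
Both $G+2w$ and $G-2w$ are non-negative, and one of them is at least $G$. Hence
$W\ge G^{m-1}$. For $w\neq0$ the coefficients are
\begin{equation}
f_U=\frac{\im(\bar FV)}{w\,W},\qquad f_V=\frac{\im(\bar UF)}{w\,W}.
\end{equation}
For $F=e_j$ each numerator is a pseudoscalar polynomial of degree $2m$ in $p$. It
equals $w$ times a homogeneous polynomial of degree $m-1$ in the $g_{ab}$. The
factor $w$ cancels. The remaining ratio is smooth for $G>0$, and it is bounded
because $|g_{ab}|\le G$. The general case follows from $F=\sum_jf_je_j$.
\end{proof}

Part (b) is the best possible with two structures: for $m\ge2$ the proof of
Result~\ref{res:count}(b) shows that their coefficients cannot always be
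continuous at the origin. For $m=2$, with $C=C_1$, the two forms are related by
\begin{equation}
F=\frac{g_{11}A-g_{22}B}{g_{11}+g_{22}}\,(p_1^2-p_2^2)
+\left[\frac{2g_{12}(A+B)}{g_{11}+g_{22}}+C\right]p_1p_2 .
\end{equation}

The obvious choice of two structures is $p_1^m$ and $p_2^m$, as in~\cite{LP}. At
relative azimuth $\phi$ the coefficient of $p_2^m$ is then
$\im F(|p_1|,|p_2|e^{i\phi})/(|p_2|^m\sin m\phi)$. By (\ref{eq:C}) it has a
non-integrable pole at one of the angles $\phi=\pi l/m$ unless all $C_j$ vanish.
These angles lie in the interior of phase space. Conversely, a smooth ansatz in
this basis sets all $C_j$ to zero, although no symmetry requires it.

For a quark and two spin-1/2 hadrons the missing functions are easy to locate.
There are six sectors of flip $2$. In each, two of the three spins are transverse
and the third particle is unpolarised or longitudinally polarised. There is one
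sector of flip $3$, with all three spins transverse. The complete smooth
parametrisation thus has 64 functions of all three invariants and $6+2=8$
functions of $\tv{k}^2$ and $\tv{R}^2$ only.

The extra functions occur in simple physical situations. Let a quark with
transverse spin $\tv{s}$ fragment into a $\Sigma^0$ of mass $M$, which decays to
$\Lambda\gamma$. Up to sign conventions, the part of the yield-weighted $\Sigma^0$
polarisation that depends on $\tv{s}$ is~\cite{MT}
\begin{equation}
{\cal P}_L=\frac{\tv{k}\cdot\tv{s}}{M}H_{1L}^\perp,\qquad
\boldsymbol{\cal P}_T=\tv{s}\,H_{1T}
+\frac{\tv{k}\,(\tv{k}\cdot\tv{s})}{M^2}H_{1T}^\perp .
\end{equation}
Let ${\bf n}\propto(\tv{R},R_z)$ be the direction of the $\Lambda$ in the $\Sigma^0$
rest frame. With the photon polarisation summed, the $\Lambda$ has polarisation
$-(\boldsymbol{\cal P}\cdot{\bf n})\,{\bf n}$~\cite{Gatto}. Passing to light-front
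spin rotates this vector in the plane containing ${\bf n}$ and the jet axis, so its
transverse part stays parallel to $\tv{R}$. The flip-2 component of the transverse
spin transfer is therefore
\begin{equation}
F\propto\frac{R_z}{M}H_{1L}^\perp\,p_1p_2+H_{1T}\,p_2^2
+\frac{g_{12}}{M^2}H_{1T}^\perp\,p_1p_2 ,
\end{equation}
with a prefactor independent of $\tv{k}$. By (\ref{eq:rel}) the last term
contributes only to $A$ and $B$. Hence $C\propto R_zH_{1L}^\perp$. The function
$H_{1L}^\perp$ is allowed by all symmetries and is non-zero in the spectator
model~\cite{JMR}. In the basis $p_1^2$, $p_2^2$ it appears as the residue of a pole
at $\tv{k}\cdot\tv{R}=0$.

\section{Three or More Hadrons}
\label{sec:three}

For $N\ge3$ there is no analogue of Result~\ref{res:two}(b). In this section each
structure is required to belong to a single sector, so that each FF refers to a
definite spin correlation.

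Let $\beta_m(N)$ be the least number of structures of flip $m$ that represent every
smooth covariant at all non-collinear $p$, with coefficients bounded on bounded
sets. Let $\beta_-(N)$ be the same number for a pseudoscalar. An example of a
pseudoscalar sector is the dependence of unpolarised hadrons on the parton
helicity, i.e.\ jet handedness~\cite{EMT}. By Result~\ref{res:count} it is enough
to represent the generators (\ref{eq:gen}).

\begin{result}
\label{res:three}
Let $N\ge2$.
\begin{itemize}
\item[(a)] For $N\ge3$, take one structure in a pseudoscalar sector, or two in a
flip sector, independent almost everywhere. Then some polynomial covariant has a
coefficient that is not locally integrable near a non-collinear configuration.
\item[(b)] For every $m\ge1$ one has $N\le\beta_m(N)\le2N$. In particular
$\beta_1(N)=N$. For pseudoscalars, $N-1\le\beta_-(N)\le2N-3$.
\item[(c)] $\beta_2(N)$ is the least $r$ for which there is a symmetric bilinear
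map $Q:\RR^N\times\RR^N\to\RR^r$ with $Q(\xi,\eta)\ne0$ for all $\xi,\eta\ne0$.
Likewise $\beta_-(N)$ is the least $r$ for which there is an antisymmetric
bilinear map $\omega:\RR^N\times\RR^N\to\RR^r$ that is non-zero on all linearly
independent pairs.
\item[(d)] $\beta_-(3)=\beta_-(4)=3$, $\beta_2(3)=5$ and $\beta_2(4)=6$.
\end{itemize}
\end{result}

\begin{proof}
(a) Let $T(p)$ be the real $1\times1$ or $2\times2$ matrix whose rows are the
structures, written in real components. Its determinant $D$ is odd under
reflection, so it takes both signs. The collinear configurations form an algebraic
set of codimension $N-1\ge2$, so their complement is connected. This complement is
covered by the closures of $\{D>0\}$ and $\{D<0\}$. These closures therefore meet
at a non-collinear point $p_0$.

On a small ball around $p_0$, choose generators (\ref{eq:gen}) whose matrix $E$ is
invertible with bounded inverse. Their coefficient matrix $ET^{-1}$ has norm at
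least ${\rm const}/\sigma$, where $\sigma$ is the smallest singular value of $T$.
The ball contains two smaller balls on which $D$ has opposite signs. It thus
contains a tube of parallel segments, on each of which $\sigma$ has a zero. Since
$\sigma$ is Lipschitz, the integral of $1/\sigma$ diverges on each segment, and
hence on the tube.

(b) I first derive a criterion for boundedness. By the singular value
decomposition, every $p\neq0$ is a rotated and rescaled copy of $x+ity$. Here $x$
and $y$ are orthonormal vectors in $\RR^N$ and $0\le t\le1$. The configuration is
collinear exactly when $t=0$. These triples $(x,y,t)$ form a compact set $K$ of
dimension $2N-2$. For a column $Q$ of $r$ real homogeneous polynomials of degree
$m$, put
\begin{equation}
u_Q=\re Q(x+ity),\qquad v_Q=\frac1t\im Q(x+ity).
\end{equation}
Both are polynomials in $(x,y,t)$. The criterion is:
\begin{quote}
$\beta_m(N)$ is the least $r$ for which some $Q$ makes the vectors
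$u_Q,v_Q\in\RR^r$ linearly independent at every point of $K$.
\end{quote}

Suppose $Q$ has this property, and let $F$ be a monomial of degree $m$. For $t>0$
the equation $F=f\cdot Q$ is equivalent to $f\cdot u_Q=u_F$ and $f\cdot v_Q=v_F$.
The solution of least norm is bounded, because the Gram determinant of $u_Q$ and
$v_Q$ has a positive minimum on $K$. It is unchanged by rotations, reflections and
rescalings of $p$, because the set of solutions is. So the entries of $Q$ give
bounded coefficients.

Conversely, let a column $T$ of $r$ structures give bounded coefficients, and let
$Q$ be its Taylor term of degree $m$. Let $E$ be the column of all monomials of
degree $m$. Then $E=fT$ with a real matrix $f$ that is bounded on the unit ball.
Put $p=\varepsilon(x+ity)$ with $t>0$, divide by $\varepsilon^m$, and let
$\varepsilon\to0$ along a sequence on which $f$ converges. This gives
$u_E=f_0u_Q$ and $v_E=f_0v_Q$, with $f_0$ bounded uniformly in $(x,y,t)$. A second
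limit extends these relations to $t=0$. Now $u_E$ and $v_E$ are independent, since
the polynomials $(x\cdot p)^m$ and $(x\cdot p)^{m-1}(y\cdot p)$ have
$(u,v)=(1,0)$ and $(0,1)$. Hence $u_Q$ and $v_Q$ are independent, and the
criterion is proved.

At $t=0$ one has $v_Q=dQ_x(y)$, and $m\,u_Q=dQ_x(x)$ by Euler's identity.
Independence for all $y\perp x$ means that the differential $dQ_x$ is injective.
So $r\ge N$. For $m=1$ the $N$ structures $p_a$ attain this bound.

For the upper bound, fix a point of $K$ and a unit vector
$(\kappa_1,\kappa_2)$. The linear map $Q\mapsto\kappa_1u_Q+\kappa_2v_Q$ is onto
$\RR^r$, so its vanishing imposes $r$ conditions on $Q$. The fixed data range over
a manifold of dimension $2N-1$. For $r=2N$ the columns $Q$ that fail somewhere
therefore form a set of measure zero. Almost every choice of $2N$ real
combinations of the monomials works.

For a pseudoscalar, the Taylor term of degree two of a column of structures is
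$\omega(\re p,\im p)$ with $\omega$ antisymmetric and bilinear. At $p=x+ity$ it
equals $t\,\omega(x,y)$. The same argument, with the single vector $\omega(x,y)$ in
place of $u_Q$ and $v_Q$, gives the criterion $\omega(x,y)\ne0$ for all orthonormal
$x,y$. This is the second statement of (c). It makes $\omega(x,\cdot)$ injective on
$x^\perp$, so $r\ge N-1$. For the upper bound, identify $\RR^N$ with the
polynomials of degree less than $N$ in one variable. The Wronskian
$\xi\eta'-\xi'\eta$ has $2N-3$ coefficients and vanishes only for dependent
$\xi,\eta$.

(c) For $m=2$ write $Q(p)=Q(p,p)$ with $Q$ symmetric and bilinear. Then
\begin{equation}
\kappa_1u_Q+\kappa_2v_Q=\kappa_1Q(x,x)+2\kappa_2Q(x,y)-\kappa_1t^2Q(y,y).
\end{equation}
The binary form $\kappa_1x^2+2\kappa_2xy-\kappa_1t^2y^2$ is non-zero and has
non-negative discriminant. It therefore has real linear factors, and the right
side equals $Q(\xi,\eta)$ for some non-zero $\xi,\eta$. So the condition in (c)
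implies the criterion.

Conversely, suppose $Q(\xi,\eta)=0$ with $\xi,\eta\neq0$. If $\xi$ and $\eta$ are
independent, then $Q(\xi+i\eta)$ is real at a non-collinear point, so $u_Q$ and
$v_Q$ are dependent there. If they are parallel, then $u_Q=0$ at $t=0$ and
$x\parallel\xi$. In both cases the criterion fails.

(d) For $N=3$ every antisymmetric tensor has the form $\xi\wedge\eta$. The map
$\omega$ must then be injective on a three-dimensional space, so $\beta_-(3)=3$.
For $N=4$ take the structures
\begin{equation}
w_{12}+w_{34},\qquad w_{13}+w_{42},\qquad w_{14}+w_{23}.
\end{equation}
Since $w_{12}w_{34}+w_{13}w_{42}+w_{14}w_{23}=0$, their squares add up to
$\sum_{a<b}w_{ab}^2$. They have no common non-collinear zero. With (b) this gives
$\beta_-(4)=3$.

Multiplication of real polynomials gives a map as in (c) with $r=2N-1$. For even
$N$, multiplication of complex polynomials gives $r=2N-2$. Hence $\beta_2(3)\le5$
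and $\beta_2(4)\le6$.

The lower bound is Hopf's~\cite{Hopf}. If $Q(\xi,\xi)=\rho^2Q(\eta,\eta)$, then
$Q(\xi-\rho\eta,\xi+\rho\eta)=0$, so $\xi\parallel\eta$. Thus
$Q(\xi,\xi)/|Q(\xi,\xi)|$ embeds the projective space $\RR P^{N-1}$ in the sphere
$S^{r-1}$. For $N\ge3$ the image misses a point, so $\RR P^{N-1}$ embeds in
$\RR^{r-1}$. It is classical that $\RR P^2$ does not embed in $\RR^3$, nor
$\RR P^3$ in $\RR^4$. Hence $r\ge5$ for $N=3$ and $r\ge6$ for $N=4$.
\end{proof}

Together with Result~\ref{res:two}(b) this gives the column ``bounded'' of
Table~\ref{tab:count}. For a linearly polarised gluon fragmenting into three pions,
a minimal set with bounded FFs is
\begin{equation}
p_1^2,\qquad p_1p_2,\qquad p_2^2+2p_1p_3,\qquad p_2p_3,\qquad p_3^2 .
\end{equation}
In general smoothness requires $\binom{N+m-1}{m}$ functions in a sector of flip
$m$, whereas boundedness never requires more than $2N$.

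\section{Extensions and Open Points}

The arguments above use only the symmetry of the transverse plane. Some further
uses and some limitations follow.
\begin{description}
\item[generalised distributions]
The correlators of~\cite{LP} depend on the parton transverse momentum and on the
transverse momentum transfer. They are not hermitian at fixed arguments, and
Result~\ref{res:two} applies to their hermitian and antihermitian parts. For a
spin-1/2 target at leading twist, the smooth form (\ref{eq:normal}) adds one
complex function to the 16 for quarks, and four to the 16 for gluons.
\item[dynamical singularities]
A physical correlator need not be smooth at production thresholds. Multiplying by
an invariant cut-off function, one can apply the parametrisations away from them.
No parametrisation removes such singularities.
\item[further constraints]
The counts refer to what hermiticity, parity and rotations allow. Exchange of
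identical hadrons and flavour symmetries relate functions at different arguments
and have not been imposed. I do not claim that QCD makes every allowed function
non-zero.
\item[exact bounded numbers]
The smooth count (\ref{eq:nu}) is exact in all cases. The bounded count has been
determined for $N=2$, for $m=1$, and in the cases of Result~\ref{res:three}(d).
For pseudoscalars and $m=2$ it is reduced in general to the existence problem for
nonsingular bilinear maps. For $m\ge3$ and $N\ge3$ I have only the bounds
$N\le\beta_m\le2N$.
\end{description}

\begin{thebibliography}{99}
\bibitem{Jakob} R.~Jakob, {\em Spin-dependent fragmentation functions},
hep-ph/0206271.
\bibitem{Zhao22} J.~Zhao, Z.~Zhang, Z.-t.~Liang, T.~Liu and Y.-j.~Zhou,
arXiv:2206.11742.
\bibitem{vonKuk} R.~von Kuk, K.~Lee, J.~K.~L.~Michel and Z.~Sun, arXiv:2611.41886.
\bibitem{Zhao26} J.~Zhao, Y.~Deng, T.~Liu, K.~Yang and Y.-j.~Zhou,
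{\em Polarized dihadron fragmentation functions for pairs of spin-1/2 hadrons},
arXiv:2612.44142.
\bibitem{LP} C.~Lorc\'e and B.~Pasquini, JHEP 09 (2013) 138, arXiv:1307.4497,
Sec.~3.1.
\bibitem{BT} W.~A.~Bardeen and W.-K.~Tung, Phys.\ Rev.\ 173 (1968) 1423.
\bibitem{Tarrach} R.~Tarrach, Nuovo Cim.\ A 28 (1975) 409.
\bibitem{Desmorat} B.~Desmorat, M.~Olive, N.~Auffray, R.~Desmorat and B.~Kolev,
arXiv:2007.01576.
\bibitem{SW} B.~Sturmfels and N.~White, Combinatorica 11 (1991) 275.
\bibitem{Hopf} H.~Hopf, {\em Systeme symmetrischer Bilinearformen und euklidische
Modelle der projektiven R\"aume}, Vierteljschr.\ Naturforsch.\ Ges.\ Z\"urich 85
(1940), Beiblatt 32, 165.
\bibitem{Poenaru} V.~Po\'enaru, {\em Singularit\'es $C^\infty$ en pr\'esence de
sym\'etrie}, Lecture Notes in Mathematics 510, Springer (1976).
\bibitem{Schwarz} G.~W.~Schwarz, Topology 14 (1975) 63.
\bibitem{MT} P.~J.~Mulders and R.~D.~Tangerman, Nucl.\ Phys.\ B 461 (1996) 197.
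\bibitem{BM} A.~Bacchetta and P.~J.~Mulders, Phys.\ Rev.\ D 62 (2000) 114004.
\bibitem{Bianconi} A.~Bianconi, S.~Boffi, R.~Jakob and M.~Radici,
Phys.\ Rev.\ D 62 (2000) 034008.
\bibitem{Mather} J.~N.~Mather, {\em Stability of $C^\infty$ mappings I: The
division theorem}, Ann.\ Math.\ 87 (1968) 89.
\bibitem{Gatto} R.~Gatto, Phys.\ Rev.\ 109 (1958) 610.
\bibitem{JMR} R.~Jakob, P.~J.~Mulders and J.~Rodrigues,
Nucl.\ Phys.\ A 626 (1997) 937.
\bibitem{EMT} A.~V.~Efremov, L.~Mankiewicz and N.~A.~T\"ornqvist,
Phys.\ Lett.\ B 284 (1992) 394.
\end{thebibliography}

\end{document}
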